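# Unstable Attractors: Full Prevalence and Transitive Networks for Oscillators With Delayed Pulse Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unstable attractor is a Milnor attractor with a neighbourhood that almost every trajectory leaves. Such attractors are known to occur robustly for globally coupled oscillators with delayed pulse interactions. Simulations suggest much more: that their basins can fill nearly all of state space, and that they can form large transitive networks.

We prove that both phenomena occur robustly. For every $N\ge4$ we give an explicit open set of systems of $N$ oscillators, including Mirollo–Strogatz systems with smooth concave potentials, in which every initial state reaches one of finitely many periodic orbits in finite time. Each of these orbits has zero local basin. Thus unstable attractors attract almost every state, and there are at least $2^N-N-2$ of them. For $N\ge5$, exactly $2^N-2N-2$ of them form a closed transitive network that can be reached from every other attractor.

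**Keywords:** Pulse-coupled oscillator, Delay, Milnor attractor, Prevalence, Heteroclinic network.

## 1 Background

An attractor in the sense of Milnor [1] must attract a set of positive measure, but it need not be stable. Timme, Wolf and Geisel [2, 3] found an extreme form of this behaviour in the oscillator model of Mirollo and Strogatz [4] with delayed coupling [5]. Resetting can collapse an open set of states onto a periodic orbit from which almost every small perturbation escapes. They estimated numerically the fraction $p_u$ of initial phases that lead to such *unstable attractors*, and found that these attractors dominate in large networks over a wide range of parameters.

Ashwin and Timme [6] gave a precise definition and proved that an unstable attractor exists, and is robust, in a network of four oscillators. They left open the existence, structure and prevalence of networks of unstable attractors.

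Several rigorous results have followed. Broer, Efstathiou and Subramanian [7] proved existence on an open parameter set for every $N\ge3$. The same authors [8], and Kirst and Timme [9], obtained cycles between two unstable attractors for $N=4$. Schittler Neves and Timme [10] derived the transitions within a closed family of such orbits for $N=5$. Each of these results follows particular sets of initial states. None shows that the basins have large measure or excludes stable attractors elsewhere. Global results concern weaker properties, such as the impossibility of complete synchronization [11] and the preservation of firing order [12]. For some parameters there are even continua of periodic orbits [13].

Here we determine the fate of every initial state, for each $N\ge4$ and an open set of systems. In particular we obtain $p_u=1$. The two local mechanisms are known: suprathreshold input synchronizes, and a cluster that fires without being triggered is unstable [2, 3, 6, 14]. The new ingredient is global. We choose the response so that a single oscillator cannot remain at the head of the population, whereas a synchronized pair can. Single leaders are moved to the back one after another until a cluster reaches the front.

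Section 2 defines the system and states the two main theorems. Section 3 reduces the dynamics to a sequence of bursts, and Section 4 proves convergence in finite time. Section 5 proves instability and identifies the network. Section 6 discusses the scope of the results. Two estimates are deferred to Appendix A, and the construction of the potential to Appendix B.

## 2 Unstable attractors for pulse-coupled oscillators

### 2.1 Definition of the semiflow

Fix a delay $\tau>0$ and a continuous, strictly increasing response function $V:[0,1]\to(0,\infty)$. Set $V(\phi)=V(1)$ for $\phi>1$, and write $H(\phi)=\phi+V(\phi)$.

There are $N$ oscillators, whose phases $\phi_i\in[0,1)$ increase at unit speed. The simultaneous arrival of $k$ pulses replaces $\phi_i$ by the iterate $H^k(\phi_i)$. An oscillator *fires* when its phase reaches or exceeds $1$. It is then reset to $0$ and sends a pulse that arrives at all other oscillators a time $\tau$ later. Pulses that arrive at the instant of firing have no effect after the reset. A firing is *spontaneous* if no pulse arrives at that instant. Oscillators that fire together stay synchronized once any pulses that they sent earlier have arrived.

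We give the set of pairs $(V,\tau)$ the topology induced by the uniform norm on $V$. It contains the Mirollo–Strogatz systems, for which

$$H(\phi)=U^{-1}\Big(U(\phi)+\frac{\varepsilon}{N-1}\Big),\qquad U(0)=0,\quad U(1)=1,\quad U'>0,\quad U''<0. \tag{1}$$

A *state* consists of the phases and the remaining travel times of finitely many pulses with given senders. Fixing the number of pulses from each sender gives a finite dimensional cell, which carries Lebesgue measure. The state space is the disjoint union of these cells. States are recorded after all events at the given instant.

A state is *quiet* if no pulse is in transit. The quiet states form the cell $[0,1)^N$, on which $p_u$ is measured. Events cannot accumulate, by induction over time intervals of length $\tau$.

### 2.2 Unstable attractors and their networks

For a periodic orbit $P$, let $\mathcal U_\rho(P)$ be the set of states obtained from a point of $P$ by changing each phase and each travel time by less than $\rho$. We use these sets as neighbourhoods. They include the perturbations used to prove instability in [6].

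We call $P$ an *attractor* if its basin $\mathcal B(P)$ has positive measure. The following notions are those of [6].

- An attractor $P$ is *unstable* if almost every state in some $\mathcal U_\rho(P)$ eventually leaves that set.
- The orbit $P$ has *zero local basin* if $\mathcal B(P)\cap\mathcal U_\rho(P)$ is null for some $\rho>0$.
- There is an *edge* $P\to P'$ if $\mathcal B(P')\cap\mathcal U_\rho(P)$ has positive measure for every $\rho>0$.
- A family of unstable attractors is a *closed* network if their basins cover a neighbourhood of each member. It is *transitive* if there is a directed path from any member to any other.

For $A\subset\{1,\dots,N\}$, let $P_A$ denote a periodic orbit on which each oscillator fires once per period, with the members of $A$ firing together spontaneously and all others firing exactly $\tau$ later. These firing times determine the state after the last pulse has arrived, so there is at most one such orbit for each $A$.

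### 2.3 Full prevalence and robustness

Let $N\ge5$ and $0<h\le\frac23$, or let $N=4$ and $h=\frac23$. Put

$$a=100N^2,\qquad \theta=\frac{2h}{a},\qquad \tau_0=\frac{2\theta}{a^{N-2}},\qquad \gamma=\frac{\tau_0}{10},\qquad \kappa=4(N+1)\theta,$$

and define $H_*(\phi)=\min\{a\phi+2\tau_0,\ \phi+h\}$. Let $\mathcal O_N$ be the open set of pairs $(V,\tau)$ such that, for some admissible $h$,

$$\max_{[0,1]}|H-H_*|<\gamma,\qquad \tau_0<\tau<\tfrac32\tau_0. \tag{2}$$

Appendix B shows that $\mathcal O_N$ contains systems of the form (1) with $U$ smooth. For $N\ge5$, the coupling strength can be any prescribed $\varepsilon\in\big(0,\frac{N-1}{N+1}\big]$.

**Theorem 1.** *Let $N\ge4$ and $(V,\tau)\in\mathcal O_N$.*

1. *There are finitely many periodic orbits, and every state reaches one of them in finite time.*
2. *Every periodic orbit has zero local basin.*
3. *For each $A$ with $2\le|A|\le N-1$, the orbit $P_A$ exists and its basin contains a nonempty open set of quiet states.*

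*Consequently almost every state reaches an unstable attractor with zero local basin in finite time. In particular $p_u=1$, and there are at least $2^N-N-2$ unstable attractors.*

**Theorem 2.** *Let $N\ge5$ and $(V,\tau)\in\mathcal O_N$. The $2^N-2N-2$ unstable attractors*

$$\mathcal N=\{P_A:\ 2\le|A|\le N-2\}$$

*form a closed transitive network. Every other attractor has a directed path into $\mathcal N$, so $\mathcal N$ is the only closed transitive network.*

We assume (2) from now on.

## 3 Reduction to a sequence of bursts

### 3.1 Elementary estimates

The constants satisfy

$$2\theta<a^{N-2}\tau<3\theta,\qquad \gamma<\tau/10,\qquad \kappa\le h/40.$$

From (2) we obtain, for $\phi\ge\psi\ge0$,

$$\tau<V(\phi)<h+\gamma,\qquad\text{and}\qquad V(\phi)>h-\gamma\ \text{ if }\phi\ge\theta, \tag{3}$$

$$H(\phi)<a\phi+3\tau,\qquad H(\phi)-H(\psi)<a(\phi-\psi)+2\gamma, \tag{4}$$

$$|H(\phi)-a\phi-2\tau_0|<\gamma\quad\text{if }\phi\le\theta/4. \tag{5}$$

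The *age* of an oscillator is the time since it last fired. By (4), a pulse multiplies each of $\phi+\tau$ and $\phi-\psi+\tau$ by at most $a$. Hence an oscillator of age $\alpha$ that has received $p$ pulses since firing satisfies

$$\phi+\tau\le a^p(\alpha+\tau). \tag{6}$$

If $p\le N-1$, we can use (3) for the last pulse to get $\phi<a^{N-2}(\alpha+\tau)+h+\gamma$. Thus, for $p\le N-1$,

$$\phi<h+\kappa\ \text{ if }\alpha\le N\tau,\qquad \phi<1\ \text{ if }\alpha\le2N^2\tau. \tag{7}$$

In the other direction, $p$ pulses received at ages at least $\alpha$ give a phase of at least $H^p(\alpha)$. For $\tau\le\alpha\le2\tau$ we have $a^{N-3}\alpha<\theta/4$, so (5) and (3) give

$$H^{N-2}(\alpha)\ge a^{N-2}\alpha>2\theta,\qquad H^{N-1}(\alpha)>a^{N-2}\alpha+h-\gamma. \tag{8}$$

If the pulses were received at ages $\alpha_1\le\dots\le\alpha_p$, the phase is exactly $\alpha+G$, where

$$G(\alpha_1,\dots,\alpha_p)=\sum_{l=1}^pV(\psi_l),\qquad \psi_l=\alpha_l+\sum_{m<l}V(\psi_m).$$

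As in [6], we measure the increase of $V$ by

$$\Delta(d)=\min_{0\le\phi\le1-d}\big(V(\phi+d)-V(\phi)\big).$$

This function is nondecreasing, and it is positive for $d>0$.

**Lemma 1.** *The function $G$ is continuous and does not decrease when ages are raised. If one age is raised by at least $d$, and all $\psi_l$ remain at most $1$, then $G$ grows by at least $\Delta(d)$. Inserting an extra pulse raises $G$ by more than $\tau$.*

**Proof.** Continuity is clear. By induction on $l$, raising ages raises each $\psi_l$ by at least the change in $\alpha_l$. An inserted pulse contributes more than $\tau$ by (3), and it lowers no other term. ∎

We also use repeatedly that the phase gap between two oscillators receiving the same pulses cannot decrease before one of them fires.

### 3.2 Bursts

A *burst* begins with the first firing after a quiet state and ends when the state is next quiet.

**Lemma 2.** *Every trajectory reaches a quiet state. No oscillator fires twice in a burst, so a burst lasts at most $N\tau$.*

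**Proof.** Suppose that there are $n_0$ initial pulses, that no state in $[0,t]$ is quiet, and that there are $n$ firings in $(0,t]$. Then $t\le(n+n_0)\tau$.

There are at least $n-N$ intervals between consecutive firings of the same oscillator. At most $Nt/(2N^2\tau)\le(n+n_0)/(2N)$ of them are longer than $2N^2\tau$. In each of the others the oscillator receives at least $N$ pulses, by (7). Counting receptions gives

$$N(n-N)-\tfrac12(n+n_0)\le(N-1)(n+n_0).$$

This bounds $n$, and therefore $t$.

Now consider the first repeated firing in a burst. The oscillator concerned has age at most $N\tau$ and has received at most $N-1$ pulses, which contradicts (7). ∎

At a quiet state we label the oscillators so that $\phi_1\ge\dots\ge\phi_N$, and write $t_j$ for the next firing time of oscillator $j$.

**Lemma 3.** *Consider a time interval between two quiet states in which $n\ge1$ oscillators fire, none of them twice. These oscillators are $1,\dots,n$, and $t_1\le\dots\le t_n$. At the end of the interval the phases are in the order $n+1,\dots,N,1,\dots,n$. Moreover, for $i<j\le n$:*

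*(a) $\phi_i-\phi_j\ge d+\Delta(d)$, where $d=t_j-t_i$;*

*(b) $\phi_i-\phi_j>\tau$ if $t_i<t_1+\tau\le t_j$.*

**Proof.** Oscillators that have not fired receive the same pulses and keep their order. They also receive every pulse received by oscillator $1$, together with its own pulse. They therefore finish ahead of it.

For (a) we may assume $d>0$. Match each pulse that $j$ receives after firing to the same pulse at $i$, except that the pulse from $i$ is matched to the pulse from $j$. This matching is injective and raises each age by at least $d$. Lemma 1 gives (a) if $j$ receives a pulse. If it receives none, then $i$ still receives one, and (a) holds because $\Delta(d)\le 2\gamma<\tau$ for $d\le1-\theta$. In this last case $j$ is the last to fire. If $d>1-\theta$, the pulse from $j$ would make $i$ fire again, by (3), which is excluded.

For $i=1$, part (b) follows from (a). For $i\ge2$, oscillator $i$ receives the pulse from $1$ after firing, while $j$ does not. This unmatched pulse gives (b), by Lemma 1. ∎

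In particular the cyclic order is preserved (compare [12]). A *round* is an interval between quiet states in which every oscillator fires exactly once. We take it to end at $t_N+\tau$. A quiet state is *gathered* if all phases are less than $h+\kappa$.

**Lemma 4.** *Let oscillators $1,\dots,n$ form a burst. At least one of the following holds.*

*(i) The burst begins a round that ends in a gathered state.*

*(ii) When oscillator $1$ next fires, each of $2,\dots,n$ either fires with it or has phase greater than $1-\kappa$. Hence all of them fire within time $\tau$ of it.*

*If $n=N$, then (i) holds.*

**Proof.** The case $n=N$ follows from (7), so let $n<N$. By Lemma 3, only $n+1,\dots,N$ can fire before $1$ fires again, each at most once. Thus $1$ receives at most $N-1$ pulses between its two firings.

Apply simultaneous pulses one at a time, and put $g=\phi_1-\phi_n$. At the end of the burst, (6) gives $g+\tau\le a^{n-1}(N+1)\tau$. Later pulses are common to $1$ and $n$. So $g<3(N+1)\theta$ for as long as $1$ has received at most $N-2$ pulses.

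Suppose that there is no further pulse, or that the further pulse finds $\phi_n\ge\theta$. Then (3) gives $g<3(N+1)\theta+2\gamma<\kappa$ up to the firing of $1$. This proves (ii), since a pulse at phase above $1-\kappa$ adds more than $\kappa$.

Otherwise $\phi_1<(3N+4)\theta$ before the last pulse, and $\phi_1<h+\kappa$ after it. Every oscillator has then fired exactly once, all pulses have arrived, and $\phi_1$ is the largest phase. This is (i). ∎

## 4 Periodic dynamics in finite time

### 4.1 Regular states and handovers

The *lag* of a quiet state is $D=t_2-t_1$. We call the state *regular* if

$$t_N\le t_2+\tau\qquad\text{and}\qquad D<1-h-\theta.$$

Every gathered state is regular. Indeed, when $1$ fires, the other phases exceed $1-h-\kappa>\theta$. By (3), two pulses then suffice to fire any other oscillator, and $D<\kappa+\gamma$.

**Lemma 5.** *In a regular state, suppose that $\phi_2-\phi_j\ge\tau$, and that either $D>\tau$ or $\phi_1-\phi_j>h+3\tau$. Then $t_j=t_2+\tau$.*

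**Proof.** If $D>\tau$, then $2$ fires spontaneously with $j$ at least $\tau$ behind it, and no pulse arrives in $[t_2,t_2+\tau)$. If $D\le\tau$, then $j$ receives at most one pulse before $t_2+\tau\le t_1+2\tau$. Its phase stays below $1-(h+3\tau)+2\tau+h+\gamma<1$. In both cases $t_j\ge t_2+\tau$, and regularity gives equality. ∎

The next lemma is proved in Appendix A. Its second part says that a single leader gains more than its own pulse can give back to the others.

**Lemma 6.** *At the end of a round with $D=t_2-t_1$ the following hold.*

*(a) If $t_N\le t_1+2\tau$ and $t_2<t_1+\tau\le t_j$, then $\phi_1-\phi_j>h+3\tau$.*

*(b) If $t_N\le t_2+\tau$ and $D\ge\tau$, then $\phi_1-\phi_2>D+h+\gamma+a\tau/2$.*

Suppose that oscillator $1$ fires in a burst of its own, after which we relabel $2,\dots,N,1$ as $1,\dots,N$. A *handover* is a round that follows this burst, ends in a gathered state, and satisfies, in the new labels,

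$$t_{N-1}\le t_1+\tau,\qquad t_N\ge t_2+\tau.$$

**Lemma 7.** *Every regular state leads to a regular successor, whose data we mark by primes, with the following properties.*

*(a) If $D<\tau$, the successor is reached after one round, and $D'\ge\min\{\tau,D+\Delta(D)\}$. If $D=0$, then $D'=0$.*

*(b) If $D\ge\tau$, then either the successor is reached after one round and $D'>D+a\tau/2$, or oscillator $1$ fires alone and the successor is the end of a handover. The second case requires $D>\tau$.*

*(c) If $t_N=t_2+\tau$, or if a handover occurs, then $t_N'=t_2'+\tau$. A handover that follows a state with $t_N=t_2+\tau$ has $t_{N-1}=t_1+\tau$ in the new labels.*

**Proof.** If $D\le\tau$, all oscillators fire in one burst, which ends in a gathered state. Part (a) then follows from Lemma 3(a), since no pulse arrives before $t_1'+\tau$.

Let $D>\tau$. Oscillator $1$ fires alone, and $2,\dots,N$ belong to the next burst. Before $t_3+\tau$, oscillator $1$ has received at most one pulse and has phase less than $D+2\tau+h+\gamma<1$. So it cannot fire again before $t_3+\tau$.

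If Lemma 4(i) holds for the burst containing $2,\dots,N$, we therefore have a handover. This includes the case where $1$ joins that burst. Otherwise the burst completes a round in the original order, and Lemma 4(ii) gives $t_N'\le t_2'+\tau$.

Now consider any case with $D\ge\tau$ and no handover. At the end of the round, $\phi_2>2\theta$ by (8). Next, $1$ fires and its pulse advances $2$ by some $v\in(h-\gamma,h+\gamma)$. By Lemma 6(b) this does not fire $2$, and

$$D+a\tau/2<D'=\phi_1-\phi_2-v<1-2\theta-h+\gamma.$$

This proves (b) and the regularity of the successor.

In the situations of (c), the successor ends a round with $t_N\ge t_2+\tau$. Lemma 3(a) gives $\phi_2-\phi_N\ge\tau$. Oscillator $N$ has age $\tau$ and has received at most $N-3$ pulses, whereas $1$ has received $N-1$. By (6) and (8),

$$\phi_N<\theta,\qquad \phi_1>2\theta+h-\gamma. \tag{9}$$

Lemma 5 now gives $t'_N=t'_2+\tau$. The last assertion of (c) is just the change of labels. ∎

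Since $D<1$, every regular state with $D>0$ leads to a handover after finitely many steps.

### 4.2 Trajectories that visit a gathered state

**Lemma 8.** *On a trajectory through a regular state, two oscillators eventually fire together.*

**Proof.** Suppose not. Then there are infinitely many handovers. Consider any one of them except the first.

By Lemma 7(c), it has $t_{N-1}=t_1+\tau$. So $1,\dots,N-2$ fire before $t_1+\tau$, and Lemma 3(b) gives, at the end of the handover,

$$\phi_i-\phi_{N-1}>\tau\qquad(i\le N-2). \tag{10}$$

In this regular state and all its successors, $N$ fires exactly $\tau$ after $2$. Hence $N-1$ must always fire less than $\tau$ after $2$. We show that this is impossible. Use primes for the firing times and lag of the state satisfying (10).

If $D'>\tau$, Lemma 5 gives a contradiction at once. If $D'<\tau$, then (10) gives $t'_{N-1}\ge t'_1+\tau$. Lemmas 3(b), 6(a) and 5 then give a contradiction in the successor. Hence $D'=\tau$.

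Let $N\ge5$. Oscillator $3$ fires strictly between $t'_2$ and $t'_2+\tau$, and no pulse arrives in that interval. By (10) with $i=3$, oscillator $N-1$ cannot fire in the same interval. This is the required contradiction.

Let $N=4$, so that $h=\frac23$. By Lemma 7(b), the successor has lag greater than $a\tau/2$. From (5) and (3),

$$H(a\tau/2)\ge a^2\tau/2>\theta,\qquad H^3(a\tau/2)>2(h-\gamma)>1.$$

So oscillator $1$ fires again within the following burst of $2,3,4$. The resulting handover is a single burst, with $t_2<t_3=t_1+\tau$ and $t_4\le t_1+2\tau$. Lemmas 3(b), 6(a) and 5 again give a contradiction. ∎

**Proposition 1.** *Every regular state reaches some $P_A$ with $|A|\ge2$ in finite time. Here $A$ is the set of oscillators that fire first in the last handover, or in the first round if there is no handover.*

**Proof.** By Lemma 8, two neighbours in the cyclic order become synchronized. Each handover rotates the labels by one, so after finitely many handovers we have $D=0$.

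From then on each round is a single burst, and all differences $d=t_j-t_1$ lie in $[0,\tau]$. A zero difference stays zero. By Lemma 3(a), a positive difference is replaced by one of at least $\min\{\tau,d+\Delta(d)\}$. Thus every positive difference equals $\tau$ after finitely many rounds. ∎

**Corollary 1.** *Suppose that, from a regular state, oscillator $1$ fires first, a set $A$ with $|A|\ge2$ fires at $t_1+\tau$, and any remaining oscillators fire at $t_1+2\tau$. Then the state reaches $P_A$.*

**Proof.** The remaining oscillators are synchronized. By Lemma 7(c), they continue to fire $\tau$ after $A$ up to and including the next handover. Exactly the members of $A$ fire first in that handover, and it is the last one. ∎

### 4.3 Trajectories that avoid gathered states

If a trajectory never visits a gathered state, Lemma 4(ii) holds for all its bursts. Once every oscillator has taken part in a burst, divide the oscillators into *packs* according to their most recent burst. Each later burst is a union of packs, so the partition is eventually constant. There are then $K\ge2$ packs, which fire cyclically in separate bursts.

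Within a pack, the argument of Proposition 1 shows that each firing time eventually differs from the first by $0$ or $\tau$. We call the corresponding oscillators *leaders* and *followers*, and we use the same words for the single pack of $P_A$. The *type* of the trajectory is the cyclic list of packs together with their leaders. There are finitely many types.

Once the type has settled, the starting times $s_n$ of the bursts satisfy

$$s_{n+K}=s_n+1-G_n. \tag{11}$$

Here $G_n$ is the value of $G$ for a leader of burst $n$. Such a leader receives the pulses of its own pack at ages $\tau$ or $2\tau$. For $1\le l<K$, it receives those of burst $n+l$ at ages $s_{n+l}-s_n+\tau$ or $s_{n+l}-s_n+2\tau$.

**Lemma 9.** *Suppose that two trajectories have the same type for all bursts $n\ge1$, with corresponding starting times $s_n$ and $\tilde s_n$. Then $w_n=s_n-\tilde s_n$ is constant for $n\ge1$.*

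**Proof.** Let $M_n$ and $m_n$ be the maximum and minimum of $w_n,\dots,w_{n+K-1}$. By (11),

$$w_{n+K}=w_n+\tilde G_n-G_n.$$

If $w_n=M_n$, every age in $G_n$ is at most the corresponding age in $\tilde G_n$, and so $w_{n+K}\ge w_n$. Hence $M_n$ is nondecreasing. Likewise $m_n$ is nonincreasing. Also $M_n-m_n<1$, because $K$ consecutive bursts start within a time less than $1$. So $M_n$ has a finite limit $M$.

Suppose that $\omega=M_1-m_1>0$. Given $\eta>0$, choose $j$ with $w_j=M_n\ge M-\eta$ for some $n$. Then $w_{j+l}-w_j\le\eta$ for all $1\le l<K$. For at least one such $l$ we have $w_{j+l}-w_j\le-\omega$, since $m_j\le m_1$.

Lemma 1 and the uniform continuity of $G$ now give $\tilde G_j-G_j\ge\Delta(\omega)-o(1)$ as $\eta\to0$. For small $\eta$ this implies $w_{j+K}>M$, a contradiction. Thus $w_1=\dots=w_K$, and (11) completes the proof. ∎

**Proof of Theorem 1, parts 1 and 3.** Proposition 1 covers trajectories that visit a gathered state. For the others, apply Lemma 9 with $\tilde s_n=s_{n+K}$. This shows that the firing pattern is periodic once the type has settled. The same lemma shows that each type contains at most one periodic orbit. Part 1 follows.

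For part 3, choose $i\notin A$ and consider the quiet states with

$$\phi_i\in(h+\tfrac\kappa2,\,h+\kappa),\qquad \phi_j\in(\tfrac h3,\tfrac{2h}3)\ \text{ for } j\in A,\qquad \phi_j\in(0,\tfrac\kappa4)\ \text{ otherwise}.$$

These states are gathered. The pulse from $i$ fires all of $A$. By Lemma 5, any remaining oscillators fire $\tau$ later. Corollary 1 applies. ∎

## 5 Instability and the network of attractors

### 5.1 Dynamics of a small perturbation

**Lemma 10.** *Let $P$ be a periodic orbit with $K$ packs, and let $\rho$ be small. For any state in $\mathcal U_\rho(P)$, the first $K$ bursts that begin after time $0$ consist of the packs of $P$. In these bursts:*

*(a) the leaders of $P$ fire spontaneously, at times that tend to those on $P$ as $\rho\to0$;*

*(b) the followers of each pack fire together, at the first pulse of the burst if $K\ge2$ and at the second pulse if $K=1$.*

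*Moreover, the states for which the firing times of two given leaders differ by a given constant form a null set.*

**Proof.** On $P$, consider the gap between the leaders and followers of a pack when the leaders fire. If $K\ge2$, it lies in $(\tau,\kappa)$, by Lemmas 3(a) and 4. If $K=1$, it lies in $(h+3\tau,h+\kappa)$, by (7) and (9). These open conditions imply (b).

We follow a perturbed state through the burst in progress, if any, and the next $K$ bursts. Simultaneous pulses are replaced by pulses spread over a short interval. Since simultaneous pulses act by iteration of $H$, their effect on an oscillator that they do not fire changes by $o(1)$. On $P$, no pulse arrives when the leaders fire. So (a) holds as long as the gap conditions persist.

The only discontinuity is that a follower may now receive, after its reset, the rest of the group of pulses that fired it. We check that the gap conditions survive this.

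- The follower still receives at least one pulse fewer than a leader, and at smaller ages. By Lemma 1 the gap exceeds $2\tau-o(1)$.
- The extra pulses only move the follower forward. The upper bounds on the gap therefore persist.
- If $K=1$, the follower receives at most $N-3$ pulses. Hence (9) persists, and the gap exceeds $h+3\tau$.

Induction over the bursts proves (a) and (b).

Finally, let $i\ne j$ be leaders, with the next firing of $j$ on $P$ no later than that of $i$. In the perturbed state, the firing time of $j$ does not depend on the initial phase of $i$, because the next pulse from $i$ arrives too late. The firing time of $i$ is strictly decreasing in that phase. Fubini's theorem gives the last assertion. ∎

### 5.2 Zero local basin

**Proof of Theorem 1, part 2.** *Orbits with one pack.* Let $P=P_A$. By Lemma 10, every nearby state leads to a regular state in which the members of $A$ come first and all other oscillators fire together at $t_2+\tau$. By Proposition 1, it reaches some $P_{A'}$.

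If $D=0$, then $A'\subset A$. For almost every nearby state, however, $D>0$, and at least one handover occurs. The oscillator moved to the back in the last handover does not belong to $A'$. There are three cases.

- If $|A|=N$, this already shows that $A'\ne A$.
- If $|A|\le N-1$, Lemma 7(c) gives $t_{N-1}=t_1+\tau$ in every handover. Hence

$$|A'|\le N-2. \tag{12}$$

  In particular $A'\ne A$ when $|A|=N-1$.
- If $|A|\le N-2$, the complement of $A$ is a synchronized group of at least two oscillators. The handovers stop no later than its arrival at the front. So the last oscillator moved to the back belongs to $A$, and again $A'\ne A$.

*Orbits with $K\ge2$ packs.* We show that almost every nearby state reaches an orbit with fewer packs, or with the same packs and fewer leaders. This is clear if the trajectory visits a gathered state or if two packs merge, so suppose that neither happens.

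For almost every state, Lemma 10 gives each pack a unique first oscillator. The limiting orbit then has one leader per pack. This is fewer than $P$ has, unless $P$ itself has one leader per pack. In that remaining case the trajectory has the type of $P$ from its first complete burst onwards. By Lemma 9, the difference $s_2-s_1$ equals its value on $P$. By Lemma 10, such states form a null set.

This proves part 2.

For the final assertion of the theorem, choose $\rho$ so small that $\mathcal U_\rho(P)$ contains no periodic orbit other than $P$. By part 1, a state that never leaves $\mathcal U_\rho(P)$ belongs to $\mathcal B(P)$. By part 2, such states form a null set. So every periodic orbit whose basin has positive measure is an unstable attractor. The basins of the finitely many other periodic orbits together form a null set. ∎

### 5.3 A closed transitive network

**Proof of Theorem 2.** Let $P_A\in\mathcal N$. Section 5.2 shows that every nearby state reaches some $P_{A'}$ with $|A'|\ge2$, where either $A'\subset A$ or (12) holds. Thus $\mathcal N$ is closed. We now construct two kinds of edge.

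*If $|A|\ge3$ and $i\in A$, then $P_A\to P_{A\setminus\{i\}}$.*

Consider a round in which $i$ fires first, the set $A\setminus\{i\}$ fires a time $g\in(0,\tau)$ later, and all others fire a further $\tau$ later. Let $\Gamma(g)$ be the gap between $i$ and $A\setminus\{i\}$ at the end. By Lemmas 1 and 3, the function $\Gamma$ is continuous, with

$$\Gamma(0+)=0,\qquad \Gamma(g)\ge g+\Delta(g).$$

Choose $g_1$ with $\Gamma(g_1)\in(\tau,2\tau)$. Then choose successively $g_{n+1}\in(0,g_n)$ with $\Gamma(g_{n+1})=g_n$. Since $g_n-g_{n+1}\ge\Delta(g_{n+1})$, we have $g_n\to0$.

Take the state at the end of a round on $P_A$, and advance $\phi_i$ by $g_n$ for a large $n$. By Lemmas 10 and 7(c), the complement of $A$ fires at $t_2+\tau$ in each following round. After $n$ rounds, every member of $A\setminus\{i\}$ is between $\tau$ and $2\tau$ behind $i$.

The same holds on an open set of nearby initial states. Indeed, during these $n$ rounds all members of $A$ fire before $t_1+\tau$, and their final phases depend continuously on the firing times. In the next round, the pulse from $i$ fires exactly $A\setminus\{i\}$, so Corollary 1 applies. As $g_n\to0$, we obtain the edge.

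*If $|A|=2$, then $P_A\to P_{A^c}$.*

For almost every nearby state, the two members of $A$ fire at different times. The first handover moves the earlier one to the back. In that handover, the other member fires $\tau$ before $A^c$, so a second handover follows. By Lemma 7(c), exactly the members of $A^c$ fire first in it. Proposition 1 gives the edge.

*Transitivity.* Edges of the first kind lead from any set to each of its subsets of size at least two. Combining the two kinds leads from a pair to any disjoint pair. Since $N\ge5$, two intersecting pairs are both disjoint from some third pair, so every pair can be reached from every other. Finally, each set of size between $2$ and $N-2$ lies in the complement of a pair. Hence $\mathcal N$ is transitive.

*Other attractors.* There are finitely many basins and they cover state space. So every attractor has an outgoing edge, whose endpoint is again an attractor. By Section 5.2, an edge from an orbit with several packs reduces the number of packs, or preserves it and reduces the number of leaders. Following edges, we therefore reach an orbit with one pack. At most two more edges lead into $\mathcal N$, by the case $|A|=N$ and (12). ∎

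## 6 Discussion

For every $N\ge4$, unstable attractors can robustly account for the long-term behaviour of almost all initial states. Their instability has a strong form: almost every small perturbation ends, after a finite time, on a different periodic orbit. For $N\ge5$, arbitrarily small perturbations, each applied after the previous transient has ended, can steer the system between any two of $2^N-2N-2$ attractors. Sufficiently small perturbations of this kind cannot take it out of that family.

The results have several limits. Any coupling strength $\varepsilon\in(0,1)$ is allowed once $N$ is large, but the potential and the delay depend on $N$, and the delay is very short. We have not proved that $p_u\to1$ as $N\to\infty$ with all parameters fixed, as the simulations in [2, 3] suggest for logarithmic potentials. That question remains open, and our theorems do not cover $N=3$.

Robustness is proved among identical oscillators for which simultaneous pulses act by composition. This includes all systems of the form (1). It does not include the more general dependence on pulse strength allowed for the single orbit studied in [6].

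Finally, we have not decided whether the synchronous orbit, or any orbit with several packs, has a basin of positive measure. Neither theorem depends on this, because all of those orbits have zero local basin and lie outside the closed transitive network.

## Appendix A. Proof of Lemma 6

**(a)** Oscillator $1$ receives $N-1$ pulses at ages at least $D+\tau$, where $D<\tau$. By (8),

$$\phi_1>a^{N-2}(D+\tau)+h-\gamma.$$

Oscillator $j$ does not receive the pulse from $1$ after firing. If it receives the pulse from $2$, it does so at age at most $D$, and its phase is then less than $aD+3\tau$. At most $N-3$ further pulses arrive, within time $2\tau$. The estimate used for (6) gives

$$\phi_j\le a^{N-3}(aD+6\tau).$$

If $j$ also misses the pulse from $2$, the same bound follows directly from (6). Hence

$$\phi_1-\phi_j>h-\gamma+a^{N-3}(a-6)\tau>h+3\tau.$$

**(b)** Compare oscillator $1$ with a fictitious oscillator that is reset at $t_2-\tau$ and receives the same pulses. By Lemma 1, oscillator $1$ finishes at least $D-\tau$ ahead of it.

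The fictitious oscillator receives the pulse from $2$ at age $2\tau$. After that, both it and oscillator $2$ receive the pulses from $3,\dots,N$. Write their arrival times as $t_2+\tau+r_l$, where

$$0=r_0\le r_1\le\dots\le r_{N-2}\le\tau.$$

Let $x$ be the fictitious phase just before the last pulse, and let $y$ be the phase of $2$ just after it. Each results from $N-2$ pulses. By (6), all of these pulses act at phases below $4a^{N-3}\tau<\theta/4$, so (5) applies. Put

$$C=2\tau_0\sum_{l=0}^{N-3}a^l,\qquad w=\sum_{l=1}^{N-2}a^{N-2-l}(r_l-r_{l-1})\le a^{N-3}\tau.$$

Iterating (5) gives

$$x=2a^{N-2}\tau+w+C+e_1,\qquad y=a^{N-2}\tau+aw+C+e_2,$$

where $|e_1|,|e_2|\le2\gamma a^{N-3}$. Therefore

$$x-y\ge a^{N-2}\tau-(a-1)a^{N-3}\tau-4\gamma a^{N-3}>\tfrac35a^{N-3}\tau\ge\tfrac35a\tau.$$

By (8), $x>\theta$, so the last pulse adds more than $h-\gamma$ to $x$. We conclude that

$$\phi_1-\phi_2>(D-\tau)+(h-\gamma)+\tfrac35a\tau>D+h+\gamma+\tfrac12a\tau.\qquad∎$$

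## Appendix B. Construction of a concave potential

The two branches of $H_*$ meet at $\phi_*=(h-2\tau_0)/(a-1)$. Define

$$W(\phi)=\phi/h\quad(\phi\ge\phi_*),\qquad W(\phi)=W(H_*(\phi))-1\quad(0\le\phi<\phi_*).$$

The recursion terminates because $H_*(\phi)\ge\phi+2\tau_0$. The function $W$ is continuous and satisfies $W\circ H_*=W+1$ everywhere. Its slope is $a^k/h$, where $k$ is the number of iterations needed to reach $[\phi_*,\infty)$. Hence $W$ is increasing and concave.

Direct iteration gives

$$H_*^{N-2}(0)<\phi_*<H_*^{N-1}(0)=\beta h,\qquad \beta=\frac{8(1-a^{1-N})}{a-1}.$$

It follows that $L=W(1)-W(0)=N-1+1/h-\beta$. The piecewise linear potential $U_*=(W-W(0))/L$ therefore produces $H_*$ through the formula in (1), with

$$\varepsilon=\frac{N-1}{N-1+1/h-\beta}<1.$$

The number $\beta$ does not depend on $h$. So, as $h$ ranges over $(0,\frac23]$, the strength $\varepsilon$ takes every value in $\big(0,\frac{N-1}{N+1}\big]$.

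To obtain a smooth potential, extend $U_*$ linearly to negative arguments, mollify it, add a small positive multiple of $\log(1+\phi)$, and normalize its values at $0$ and $1$. This gives smooth potentials $U$ on $[0,\infty)$ with $U'>0$ and $U''<0$, converging to $U_*$ uniformly on compact sets.

For the same $\varepsilon$, their transfer functions converge to $H_*$ uniformly on $[0,1]$. Their response functions are strictly increasing, since $H'(\phi)=U'(\phi)/U'(H(\phi))>1$. Every sufficiently close approximation, with any $\tau\in(\tau_0,\frac32\tau_0)$, thus belongs to $\mathcal O_N$.

## References

1. J. Milnor, On the concept of attractor, *Commun. Math. Phys.* **99** (1985) 177.
2. M. Timme, F. Wolf and T. Geisel, Prevalence of unstable attractors in networks of pulse-coupled oscillators, *Phys. Rev. Lett.* **89** (2002) 154105.
3. M. Timme, F. Wolf and T. Geisel, Unstable attractors induce perpetual synchronization and desynchronization, *Chaos* **13** (2003) 377.
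4. R. E. Mirollo and S. H. Strogatz, Synchronization of pulse-coupled biological oscillators, *SIAM J. Appl. Math.* **50** (1990) 1645.
5. U. Ernst, K. Pawelzik and T. Geisel, Synchronization induced by temporal delays in pulse-coupled oscillators, *Phys. Rev. Lett.* **74** (1995) 1570.
6. P. Ashwin and M. Timme, Unstable attractors: existence and robustness in networks of oscillators with delayed pulse coupling, *Nonlinearity* **18** (2005) 2035.
7. H. Broer, K. Efstathiou and E. Subramanian, Robustness of unstable attractors in arbitrarily sized pulse-coupled networks with delay, *Nonlinearity* **21** (2008) 13.
8. H. Broer, K. Efstathiou and E. Subramanian, Heteroclinic cycles between unstable attractors, *Nonlinearity* **21** (2008) 1385.
9. C. Kirst and M. Timme, From networks of unstable attractors to heteroclinic switching, *Phys. Rev. E* **78** (2008) 065201.
10. F. Schittler Neves and M. Timme, Controlled perturbation-induced switching in pulse-coupled oscillator networks, *J. Phys. A* **42** (2009) 345103.
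11. W. Wu and T. Chen, Desynchronization of pulse-coupled oscillators with delayed excitatory coupling, *Nonlinearity* **20** (2007) 789.
12. W. Wu, B. Liu and T. Chen, Analysis of firing behaviors in networks of pulse-coupled oscillators with delayed excitatory coupling, *Neural Networks* **23** (2010) 783.
13. P. Li, W. Lin and K. Efstathiou, Isochronous dynamics in pulse coupled oscillator networks with delay, arXiv:1701.07626 (2017).
14. H. Zou, X. Gong and C.-H. Lai, Unstable attractors with active simultaneous firing in pulse-coupled oscillators, *Phys. Rev. E* **82** (2010) 046209.
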